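\documentclass[prd,twocolumn,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}
\newcommand{\hk}{\hat\kappa}

\begin{document}
\title{Vector and Axial-vector Vacuum Susceptibilities\\ to All Orders in the External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the vector and axial-vector vacuum susceptibilities at nonzero quark mass and to all orders in the ratio of the external field to the pion mass. For constant fields the vector susceptibility vanishes, while in an axial field of magnitude $A$ the axial-vector one is $f_\pi^2\min(1,m_\pi^4/A^4)$ at leading chiral order. We prove that the corresponding state is the absolute minimum of the leading-order action, and calculate the one-loop correction on both sides of the transition and the two-loop correction below it. The known chiral-limit value $\frac34f_\pi^2$ describes a field confined to a ball of radius $R$, and belongs to a state that is stable only up to a critical $AR$ between $2\sqrt2$ and $3.21$. We also extend the Weinberg sum rule to finite field.
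\end{abstract}

\maketitle

Vacuum susceptibilities measure the condensates that an external field induces in the QCD vacuum, and they are input to the sum rules for static hadron properties \cite{Ioffe}. In the sum rule for $g_A$, the isovector axial-vector susceptibility is taken to be $f_\pi^2$ \cite{Belyaev}. Following Dyson-Schwinger studies \cite{Zong}, Chang, Liu, Sun and Zong \cite{Chang} used the Ward-Takahashi identities to obtain, in the chiral limit, zero for the vector and $\frac34f_\pi^2$ for the axial-vector susceptibility (see Ref.~\cite{Cui} for a review). The quark-mass dependence of the underlying two-point functions is known to one \cite{GL} and two loops \cite{twopoint} in chiral perturbation theory. All these results concern an infinitesimal field, and they do not say how weak the field has to be. In this letter we obtain the nonlinear response, again without a model. We find that linear response ends in a phase transition at a field close to $m_\pi$, so that for a constant field its range shrinks to zero in the chiral limit.

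Two studies of dense matter come closest to ours. Adhikari, Andersen and Mojahed \cite{Adhikari} included a timelike axial source in the one-loop potential at finite isospin density, and set it to zero after one differentiation. Brauner, Filios and Kole\v{s}ov\'a \cite{Brauner} studied QCD-like theories in a magnetic field, with an energy functional that coincides with our leading-order one on a line of their phase diagram. Away from the chiral limit they selected its ground state by comparing candidates, leaving the absolute minimum unproved. To our knowledge, the nonlinear susceptibility, its critical field, the two-loop result and the stability bounds below are new.

We begin with the definitions. For two light flavors of equal mass $m$, add to the Euclidean QCD Lagrangian the term $-i\bar q\gamma_\mu(\cV_\mu+\gamma_5\cA_\mu)\frac{\tau^3}{2}q$, with real $\cV_\mu$ and $\cA_\mu$. A constant $\cA_\mu$ then corresponds to a spacelike field in Minkowski space. With $W=-\ln(Z[\cV,\cA]/Z[0,0])$, the induced currents are $j_\mu=\delta W/\delta\cV_\mu$ and $j_{5\mu}=\delta W/\delta\cA_\mu$. We define
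\begin{equation}\label{def}
\hk_V\equiv\kappa_V\langle\bar qq\rangle=\frac{\cV\cdot j}{\cV^2},\quad
\hk_A\equiv\kappa_A\langle\bar qq\rangle=\frac{\cA\cdot j_5}{\cA^2},
\end{equation}
where $\langle\bar qq\rangle$ is the condensate at zero field. To first order $j_{5\mu}(P)=\Pi^A_{\mu\nu}(P)\cA_\nu(P)$, and likewise for $j_\mu$, which gives back the quantities of Ref.~\cite{Chang}. As in that work, the transverse polarization is normalized to $\Pi^A_T(0)=f_\pi^2$ in the chiral limit; our convention is $f_\pi\simeq92$~MeV. For a constant field of magnitude $A$,
\begin{equation}\label{deriv}
\hk_A=2\,\partial\varepsilon/\partial A^2 ,
\end{equation}
where $\varepsilon$ is $W$ per unit volume in the infinite-volume limit.

The subtraction of the short-distance contribution needs a comment. It can change $W$ by local terms of dimension at most four in the sources. Local chiral symmetry allows only $m^2$, $m^4$, $m^2\cA^2$ and the squared field strengths. For constant fields the only ambiguity in Eq.~(\ref{def}) is therefore an $A$-independent term of order $m^2$ in $\hk_A$. It first matters at two loops.

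Our dynamical assumption is that chiral symmetry is spontaneously broken, with the pions as the only light states. The low-energy solution of the Ward-Takahashi identities for any number of currents is then generated by the chiral Lagrangian \cite{GL,Leutwyler}. Let $F$ and $M$ be the leading-order pion decay constant and mass. We count $M$, $\cV$, $\cA$ and gradients as $O(p)$ and expand in $p^2/(4\pi F)^2$, keeping their ratios arbitrary. Write the $O(4)$ unit vector $U$ of Ref.~\cite{GL} as $z=U^0+iU^3$ and $w=U^1+iU^2$, with $|z|^2+|w|^2=1$. At leading order $W$ is the minimum of
\begin{equation}\label{S}
S=\frac{F^2}{2}\!\int\! d^4x\left[|Dz|^2+|Dw|^2+2M^2(1-{\rm Re}\,z)\right],
\end{equation}
where $D_\mu z=(\partial_\mu-i\cA_\mu)z$ and $D_\mu w=(\partial_\mu-i\cV_\mu)w$. The currents are
\begin{equation}\label{currents}
j_\mu=-F^2{\rm Im}(w^*D_\mu w),\quad j_{5\mu}=-F^2{\rm Im}(z^*D_\mu z).
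\end{equation}
There is no anomalous term for purely isovector fields.

At finite field it is not enough to find a stationary point, since inhomogeneous states might lie lower. With a Lagrange multiplier $\omega(x)$ the field equations are
\begin{equation}\label{eom}
(-D^2+\omega)z=M^2,\qquad(-D^2+\omega)w=0 .
\end{equation}
Let $(z,w)$ be a solution and $(z+\delta z,w+\delta w)$ any other configuration with the same boundary conditions, not necessarily close to it. The constraint gives
\begin{equation}\label{constraint}
2\,{\rm Re}(z^*\delta z+w^*\delta w)=-|\delta z|^2-|\delta w|^2 .
\end{equation}
By Eq.~(\ref{eom}), the part of the change in $S$ that is linear in $\delta z,\delta w$ equals $-F^2\int\omega\,{\rm Re}(z^*\delta z+w^*\delta w)$. Since $S$ is quadratic, Eq.~(\ref{constraint}) yields the exact identity
\begin{align}\label{identity}
\Delta S=\frac{F^2}{2}\int d^4x\,\Big[&|D\delta z|^2+|D\delta w|^2\nonumber\\
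&+\omega\left(|\delta z|^2+|\delta w|^2\right)\Big].
\end{align}
Now $|D\psi|\ge|\partial|\psi||$ for any complex $\psi$. Hence a solution is the absolute minimum whenever
\begin{equation}\label{criterion}
-\partial^2+\omega(x)\ge0
\end{equation}
as an operator. If $\cV=0$ and $w=0$ the converse holds too. Indeed, if $\int[(\partial\eta)^2+\omega\eta^2]<0$ for a smooth real $\eta$, then $(z\sqrt{1-\eta^2},\eta)$ has lower action once $\eta$ is scaled to be small. This type of argument comes from the theory of harmonic maps \cite{Ignat}; here it is applied with gauge fields and a mass term.

Consider the vector channel first. A constant $\cV_\mu$ is removed by $q\to e^{i\tau^3\cV\cdot x/2}q$, which preserves the mass term and the axial coupling. Only the boundary conditions change, so $\varepsilon$ is independent of $\cV$. This familiar gauge argument gives
\begin{equation}\label{vector}
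\hk_V=0
\end{equation}
for every constant $\cV$, $\cA$ and every $m$.

For a variable field $\cV_\mu(x)$, which is not a pure gauge, we use Eq.~(\ref{criterion}). If $\cA$ is constant, $(z,w)=(1,0)$ solves Eq.~(\ref{eom}) for any $\cV_\mu(x)$, with
\begin{equation}\label{omega}
\omega=M^2-A^2 .
\end{equation}
Thus for $A\le M$ the leading-order vector current vanishes identically, whatever the profile and strength of $\cV$. We shall see that this fails for $A>M$.

We now turn to the axial-vector channel, setting $\cV=0$ and taking $\cA$ constant in a periodic box. For $A<M$, Eqs.~(\ref{identity}) and (\ref{omega}) show that $(1,0)$ is the unique minimum. For $A\ge M>0$, Eq.~(\ref{eom}) is solved by
\begin{equation}\label{condensed}
z=c\equiv\frac{M^2}{A^2},\quad w=s\equiv\sqrt{1-c^2},\quad\omega=0 ,
\end{equation}
and Eq.~(\ref{criterion}) holds again. A degenerate state must have $\partial\delta w=0$ and $D\delta z=0$. Then $z=c+be^{i\cA\cdot x}$ must have constant modulus, which forces $b=0$. The minimum is thus unique up to the phase of $w$. Its action density is $F^2A^2/2$ for $A\le M$ and $F^2[M^2-M^4/(2A^2)]$ for $A\ge M$, so that at leading order
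\begin{equation}\label{main}
\hk_A=F^2\min\left(1,\frac{M^4}{A^4}\right).
\end{equation}
The weak-field and chiral limits do not commute. Taking $A\to0$ first gives the value of Ref.~\cite{Belyaev}, whereas taking $m\to0$ first gives zero.

The state (\ref{condensed}) is a charged pion condensate, with the same angle as at finite isospin density \cite{Son}. Had we kept only the neutral pion, we would have found a soliton lattice \cite{CSL} for $A>4M/\pi$. Equation (\ref{identity}) excludes this and every other inhomogeneous state. Incidentally, the functional in Eq.~(4.2) of Ref.~\cite{Brauner} is affine in its parameter $\bar H$ and agrees with ours, up to a constant, at $\bar H=\pm1$. The uniform ground state proposed there is therefore proved for all $|\bar H|\le1$.

Having identified the vacuum, we can calculate the corrections. For constant fields, dropping a constant and a total derivative, the $O(p^4)$ Lagrangian of Ref.~\cite{GL} is
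\begin{align}\label{L4}
{\cal L}_4={}&-l_1(X_{\mu\mu})^2-l_2X_{\mu\nu}X_{\mu\nu}\nonumber\\
&-l_3M^4({\rm Re}\,z)^2+l_4M^2A^2\,{\rm Re}\,z ,
\end{align}
with $X_{\mu\nu}={\rm Re}[(D_\mu z)^*D_\nu z+(D_\mu w)^*D_\nu w]$. We work in $d$ dimensions with scale $\mu$, and abbreviate
\[
N=16\pi^2,\quad v=M^2,\quad u=M^2-A^2,\quad L_u=\ln\frac{u}{\mu^2}.
\]
In the conventions of Ref.~\cite{GL},
\begin{align}
&l_i=l_i^r+\gamma_i\lambda,\qquad l_i^r=\frac{\gamma_i}{2N}(\bar l_i+L_v),\nonumber\\
&G_u\equiv\int_p\frac1{p^2+u}=2u\lambda+\frac{uL_u}{N}+O(d-4),\nonumber\\
&\frac12\int_p\ln(p^2+u)=\frac{u^2}{2}\left[\lambda+\frac{L_u-\frac12}{2N}\right].\label{loops}
\end{align}
Here $\int_p=\int d^dp/(2\pi)^d$, $\gamma_i=(\frac13,\frac23,-\frac12,2)$, and the pole term obeys $(d-4)\lambda\to1/N$. The physical parameters are $f_\pi^2=F^2(1+2\xi\bar l_4)$ and $m_\pi^2=M^2(1-\frac12\xi\bar l_3)$, with $\xi=m_\pi^2/(Nf_\pi^2)$. We also set $\bar l=(\bar l_1+2\bar l_2)/3$. We write $\varepsilon_n$ for the $O(p^n)$ part of $\varepsilon$, omitting $A$-independent terms.

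Below the transition put $z=\sqrt{1-|w|^2}\,e^{i\phi}$. Through fourth order, the fluctuation Lagrangian of Eq.~(\ref{S}) is
\begin{align}\label{fluct}
\frac{{\cal L}_2}{F^2}={}&\tfrac12\left[|\partial w|^2+u|w|^2+(\partial\phi)^2+v\phi^2\right]\nonumber\\
&+|w|^2\cA\cdot\partial\phi+\tfrac18(\partial|w|^2)^2-\tfrac12|w|^2(\partial\phi)^2\nonumber\\
&+v\left(\tfrac18|w|^4-\tfrac14|w|^2\phi^2-\tfrac1{24}\phi^4\right).
\end{align}
There are two modes of squared mass $u$ and one of squared mass $v$. We add their determinants to Eq.~(\ref{L4}) at $z=1$. The $A$-dependent poles cancel, because $u^2-A^4+2vA^2=v^2$, and
\begin{equation}
\varepsilon_4=\frac1{2N}\left[u^2\left(\ln\frac uv-\frac12\right)-\bar lA^4+2\bar l_4vA^2\right].
\end{equation}
Equation (\ref{deriv}) then gives
\begin{equation}\label{below}
\hk_A=f_\pi^2-\frac{\bar lA^2}{8\pi^2}-\frac{m_\pi^2-A^2}{8\pi^2}\ln\left(1-\frac{A^2}{m_\pi^2}\right).
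\end{equation}
For $n\ge2$ the coefficient of $A^{2n}$ is $-m_\pi^{2-2n}/[8\pi^2n(n-1)]$. These nonlinear susceptibilities contain no free parameter, and all of them diverge in the chiral limit.

At the next order we need the quadratic part of Eq.~(\ref{L4}),
\begin{align}\label{L4quad}
{\cal L}_4^{(2)}={}&-2(l_1+l_2)\left[A^2(\partial\phi)^2+2(\cA\cdot\partial\phi)^2-A^4|w|^2\right]\nonumber\\
&-2l_1A^2|\partial w|^2-2l_2|\cA\cdot\partial w|^2\nonumber\\
&+v(l_3v-\tfrac12l_4A^2)(|w|^2+\phi^2).
\end{align}
The contributions are the quartic vertices of Eq.~(\ref{fluct}), its cubic vertex taken twice, one insertion of Eq.~(\ref{L4quad}), and the $O(p^6)$ tree term $Q$, a homogeneous cubic polynomial in $v$ and $A^2$. In this order,
\begin{align}\label{bare}
F^2\varepsilon_6={}&A^2G_u^2+\frac v2G_uG_v-\frac v8G_v^2-\frac{2A^2}{d}\left(G_u^2-vI\right)\nonumber\\
&+\left(2+\frac4d\right)(l_1+l_2)A^2vG_v\nonumber\\
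&+4A^2\left[l_1v+l_2\left(\frac ud+A^2\right)\right]G_u\nonumber\\
&+v(l_3v-\tfrac12l_4A^2)(2G_u+G_v)+Q .
\end{align}
Here $I$ is the two-loop vacuum integral of three propagators with squared masses $u,u,v$. With $\bar G_u=G_u-2u\lambda$, it is known \cite{sunset} to equal $-2\lambda(2\bar G_u+\bar G_v)+h/N^2$ plus a divergent multiple of $2u+v$, where
\begin{align}
h={}&\left(\frac v2-u\right)L_u^2-vL_uL_v+2uL_u+vL_v\nonumber\\
&+2\sqrt{v(4u-v)}\;{\rm Cl}_2\!\left(2\arcsin\sqrt{\frac{v}{4u}}\right).
\end{align}
The last term, with ${\rm Cl}_2$ the Clausen function, is continued analytically for $4u<v$.

At $d=4$ the coefficients of $\lambda\bar G_u$ and $\lambda\bar G_v$ in Eq.~(\ref{bare}) are $2A^2(u-v+A^2)$ and $v(u-v+A^2)$. Both vanish, so all nonpolynomial divergences cancel. Since $\lambda/d\to\lambda/4-1/(16N)$, the first leaves the finite remainder $A^2(u/3+v/2)\bar G_u/N$, while the second leaves none. Absorbing polynomials into $Q$, we obtain
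\begin{align}\label{twoloop}
N^2F^2\varepsilon_6={}&\frac{A^2}{2}\left(u^2L_u^2+vh\right)+\frac{uv^2}{2}L_uL_v\nonumber\\
&+A^2\left(\frac u3+\frac v2\right)uL_u\nonumber\\
&+NA^2\left[4l_1^rv+l_2^r(u+4A^2)\right]uL_u\nonumber\\
&+3N(l_1^r+l_2^r)A^2v^2L_v\nonumber\\
&+Nv(l_3^rv-\tfrac12l_4^rA^2)(2uL_u+vL_v)\nonumber\\
&+C_1v^2A^2+C_2vA^4+C_3A^6 .
\end{align}
Through two loops, $\hk_A=F^2+2\,\partial(\varepsilon_4+\varepsilon_6)/\partial A^2$. The $C_i$ are mass-independent combinations of $O(p^6)$ constants, which symmetry does not fix. The subtraction ambiguity noted above resides in $C_1$.

As a check, let $A\to0$. The two-loop part of $\hk_A$ becomes $v^2/(N^2F^2)$ times
\[
-\tfrac32L_v^2+\left[\tfrac{11}3+N(14l_1^r+8l_2^r-4l_3^r-3l_4^r)\right]L_v+{\rm const}.
\]
The two-loop part of $f_\pi^2$ \cite{Bijnens} has the same form, with $\frac{23}{6}$ in place of $\frac{11}3$. The difference $-\frac16L_v$ is just the logarithm in the continuum contribution $\int d\sigma\,\rho(\sigma)/\sigma^2$. Here $\rho(\sigma)=M^4\sigma/(6N^2F^2)$ is the three-pion spectral function of the divergence of the axial current \cite{Pagels}, for $M^2\ll\sigma\ll NF^2$.

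The same vertices locate the transition, where the inverse propagator of $w$ vanishes at zero momentum. In the loops we may set $u=0$, so that $G_u=0$. The $\phi$ tadpole, the $w\phi$ bubble and Eq.~(\ref{L4quad}) give the condition
\[
u+\frac{v}{F^2}\left(\frac12-\frac4d\right)G_v+\frac{v^2}{F^2}\left(4l_1+4l_2+2l_3-l_4\right)=0 .
\]
The poles cancel, leaving $u+\frac12\xi v(4\bar l-\bar l_3-2\bar l_4+1)=0$. The critical field is therefore
\begin{equation}\label{Ac}
A_c^2=m_\pi^2\left[1+\xi\left(2\bar l-\bar l_4+\tfrac12\right)\right].
\end{equation}
Unlike the critical isospin chemical potential, it is not exactly $m_\pi$. Near $A_c$ one should replace $m_\pi$ by $A_c$ in the last term of Eq.~(\ref{below}), which is a change of higher order. Equation (\ref{twoloop}) applies outside this narrow region, for $u\gg\xi v$.

Above the transition put $z=e^{i\phi}\cos\alpha$ and $w=e^{i\theta}\sin\alpha$, and expand about Eq.~(\ref{condensed}). The mode $\theta$ is massless and does not contribute at one loop. With $\varphi=c\phi$, the other two have the Lagrangian
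\begin{align}
\frac{{\cal L}_2}{F^2}={}&\tfrac12\left[(\partial\delta\alpha)^2+s^2A^2\delta\alpha^2+(\partial\varphi)^2+A^2\varphi^2\right]\nonumber\\
&+2s\,\delta\alpha\,\cA\cdot\partial\varphi .
\end{align}
This agrees with the quadratic Lagrangian of Ref.~\cite{Adhikari}, continued to imaginary source at zero chemical potential. Let $t=p^2/A^2$, and let $\vartheta$ be the angle between $p$ and $\cA$. The determinant is $A^4\Delta$, with
\begin{align}
\Delta&=(t+1)(t+s^2)(1-k\cos^2\vartheta),\nonumber\\
k&=\frac{4s^2t}{(t+1)(t+s^2)} .
\end{align}
Using $\langle\cos^2\vartheta\rangle=1/d$ and $\langle\cos^4\vartheta\rangle=3/[d(d+2)]$, the angular average of $\ln\{\Delta/[t(t+1)]\}$ behaves at large $t$ as $s^2(1-4/d)/t+b_d/t^2$, where
\begin{align}
b_d&=-\frac{s^4}2+\frac{4s^2(1+s^2)}{d}-\frac{24s^4}{d(d+2)}\nonumber\\
&=\frac{1-c^4}{2}-(d-4)\left(\frac{s^2}4-\frac{s^4}6\right)+\dots
\end{align}
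The $1/t$ term integrates to zero. We subtract and add back $b_d/[t(t+1)]$, whose integral is $-b_dA^2G_{A^2}$. The remainder converges in four dimensions. There, with $y=\sqrt{1-k}$, one has $\langle(1-k\cos^2\vartheta)^{-1}\rangle=2/(1+y)$, and integration in $k$ gives
\[
g(k)\equiv\langle\ln(1-k\cos^2\vartheta)\rangle=2\ln\frac{1+y}2+\frac{1-y}{1+y}.
\]
The loop thus contributes
\[
\frac{A^4c^4}{2}\left(\lambda+\frac{L_{A^2}}{2N}\right)+\frac{A^4}{2N}\Phi(c),
\]
with the parameter-free function
\begin{align}\label{Phi}
\Phi(c)={}&-\frac14+\frac{s^2}2-\frac{s^4}3+\int_0^\infty\!dt\,\bigg[t\ln\left(1+\frac{s^2}t\right)\nonumber\\
&+t\,g(k)-\frac{1-c^4}{2(1+t)}\bigg].
\end{align}
The $A$-dependent part of Eq.~(\ref{L4}) is $-(l_1+l_2+l_3)A^4c^4$, which cancels the pole. Hence
\begin{equation}
\varepsilon_4=\frac{A^4}{2N}\left[\Phi(c)+c^4\left(\tfrac12\bar l_3-\bar l-\tfrac12\ln c\right)\right].
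\end{equation}
Differentiating and passing to physical parameters, with $c$ now standing for $m_\pi^2/A^2$, we find for $A>A_c$
\begin{align}\label{above}
\hk_A={}&f_\pi^2c^2+\frac{A^2}{16\pi^2}\Big[2\Phi-c\,\Phi'+c^3(\bar l_3-2\bar l_4)\nonumber\\
&+c^4\left(2\bar l-\bar l_3+\tfrac12+\ln c\right)\Big].
\end{align}

Both ends of this branch can be checked. At $c=0$ one has $y=|t-1|/(t+1)$, and the integral in Eq.~(\ref{Phi}) is elementary. The regions $t<1$ and $t>1$ give $\frac13-\frac12\ln2$ and $\frac12\ln2-\frac14$, so $\Phi(0)=0$. This is required, because for massless quarks a constant axial field is a pure gauge. Near $c=1$ the integrand has no term linear in $s^2$, so $\Phi(1)=-\frac14$ and $\Phi'(1)=-1$. Equations (\ref{below}) and (\ref{above}) then meet at the independently calculated field (\ref{Ac}), where $\hk_A=f_\pi^2(1-2\xi\bar l)$.

With $\xi=0.0145$, $\bar l_1=-0.4\pm0.6$, $\bar l_2=4.3\pm0.1$ and $\bar l_4=4.4\pm0.2$ \cite{CGL}, the one-loop values are
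\begin{equation}
A_c\simeq1.01\,m_\pi,\qquad\hk_A(A_c)\simeq0.92\,f_\pi^2 .
\end{equation}

It remains to locate the value $\frac34f_\pi^2$ in this picture. We return to leading order, set $M=0$, and take any bounded $\cA_\mu(x)$ of compact support, with $(z,w)\to(1,0)$ at infinity. Write $\cA=\cA^T+\partial\phi$ with $\partial\cdot\cA^T=0$. Then $z=e^{i\phi}$, $w=0$ obeys $Dz=-i\cA^Tz$ and solves Eq.~(\ref{eom}) exactly, with
\begin{equation}\label{transverse}
\omega=-(\cA^T)^2,\qquad j_5=F^2\cA^T .
\end{equation}
This is the linear-response current, without any nonlinear correction. By Eq.~(\ref{criterion}) and its converse, the state is the vacuum if and only if $-\partial^2-(\cA^T)^2\ge0$. The sharp Sobolev inequality in four dimensions \cite{Talenti} reads $\int(\partial\eta)^2\ge(8\pi/\sqrt6)(\int\eta^4)^{1/2}$. Together with the Schwarz inequality, it gives the sufficient condition
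\begin{equation}\label{sobolev}
\int d^4x\,|\cA^T|^4\le\frac{32\pi^2}{3}.
\end{equation}

Now let $\cA_\mu$ equal a constant $A_\mu$ for $r=|x|<R$ and vanish outside. The edge is understood to be smoothed over a distance much smaller than $R$ and much larger than $1/(4\pi F)$. Then $\phi=\frac14A\cdot x$ inside and $\phi=\frac14A\cdot x\,R^4/r^4$ outside, so that
\begin{align}
\cA^T_\mu&=\tfrac34A_\mu&&(r<R),\nonumber\\
(\cA^T)^2&=\frac{A^2R^8}{16r^8}(1+8\cos^2\vartheta)&&(r>R),
\end{align}
where $\vartheta$ is now the angle between $x$ and $A_\mu$. Thus $\hk_A=\frac34F^2$ throughout the ball. This is the result of Ref.~\cite{Chang}, whose rule $P_\mu P_\nu/P^2\to\frac14\delta_{\mu\nu}$ amounts to choosing an isotropic profile.

By scaling and monotonicity, the stability condition takes the form $AR\le\zeta_c$ for a pure number $\zeta_c$. Since $\langle(1+8\cos^2\vartheta)^2\rangle=13$,
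\[
\int d^4x\,|\cA^T|^4=\pi^2A^4R^4\left(\frac{81}{512}+\frac{13}{1536}\right)=\frac{\pi^2}{6}A^4R^4 ,
\]
and Eq.~(\ref{sobolev}) holds for $AR\le2\sqrt2$. For an upper bound, let $3AR/4$ equal the first zero, $2.4048\ldots$, of the Bessel function $J_0$. Then $\eta=J_1(3Ar/4)/r$ joins a multiple of $r^{-2}$ with continuous slope at $r=R$, and is a zero mode of the interior potential alone. The exterior potential makes its energy negative. Hence
\begin{equation}\label{bounds}
2\sqrt2\le\zeta_c<3.21 .
\end{equation}

Beyond $\zeta_c$, $W$ lies strictly below its linear-response value $\frac{3\pi^2}{16}F^2A^2R^4$. In fact it is bounded as a function of $A$. The trial state $(z,w)=(\cos\alpha,\sin\alpha)$ with $\alpha=\frac\pi2\min(1,R^2/r^2)$ has $z=0$ wherever the field acts, and gives
\begin{equation}
0\le W\le\tfrac12\pi^4F^2R^2 .
\end{equation}
When $R\to\infty$ at any fixed $A\ne0$, the action per unit volume of the ball therefore tends to zero, in agreement with Eq.~(\ref{main}) at $M=0$. The factor $\frac34$ does not survive this limit.

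Finally, we probe the constant-field vacuum with a weak variable $\cV_\mu(x)$. At quadratic order it enters Eq.~(\ref{S}) only through $\frac12F^2s^2(\partial\theta-\cV)^2$, with $s=0$ below the transition. Eliminating $\theta$ gives a transverse polarization with $\Pi_T^V(0)=F^2s^2$. For $A>M$ the vector channel thus acquires a Goldstone pole, and the isotropic rule of Ref.~\cite{Chang} gives $\frac34F^2s^2$ instead of zero. By Eq.~(\ref{deriv}), $\hk_A$ is the zero-momentum axial polarization $\Pi^A_\perp(0)$ in directions orthogonal to $\cA$. At leading order we therefore have
\begin{align}\label{weinberg}
\Pi_T^V(0)+\Pi_\perp^A(0)&=F^2,\nonumber\\
\Pi_T^V(0)-\Pi_\perp^A(0)&=F^2\left[1-2\min\left(1,\frac{M^4}{A^4}\right)\right].
\end{align}
For $A\le M$ the second line is the Weinberg sum rule \cite{Weinberg} in the form given in Ref.~\cite{Chang}. The difference changes sign at $A=2^{1/4}M$, while the sum is independent of the field.

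In summary, we have extended the vector and axial-vector vacuum susceptibilities to nonzero quark mass and arbitrary $A/m_\pi$, for $A,m_\pi\ll4\pi f_\pi$. For constant fields the vector susceptibility remains zero. The axial-vector one is given by Eq.~(\ref{main}), with the corrections (\ref{below}), (\ref{twoloop}) and (\ref{above}) and the critical field (\ref{Ac}). The values $f_\pi^2$, $\frac34f_\pi^2$ and $0$ are three limits of the same response, and Eq.~(\ref{bounds}) brackets the range of the second at leading order. These predictions can be tested on the lattice. At $\cV=0$ the two Dirac operators satisfy $D_d=\gamma_5D_u^\dagger\gamma_5$, so the quark determinant is nonnegative, as it is at finite isospin density \cite{Son}.

\end{document}
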